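\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\vspace*{\parsep}\noindent{\bf proof:}}
{\qed\par\medskip}

\newcommand{\tv}[1]{\|#1\|}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Gen}{\operatorname{Gen}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\ein}{\mathrel{\varepsilon}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\TS}{T/{\sim}}

\begin{document}

\begin{frontmatter}
\title{The Axioms Forced by Topological Semantics with Settling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lubarsky's semantics with settling turns any topological space into a model of a constructive set theory with Bounded Separation, Collection, and a weak form of Power Set. We show that every space also forces Separation and Strong Collection for all formulas whose universal quantifiers are bounded, and that both can fail for $\Pi_1$ formulas. We then determine, for each axiom of CZF and IZF, exactly which spaces force it. Replacement, Strong Collection, and Full Separation depend only on the space of local homeomorphism types of points: they hold exactly when that space is, respectively, locally connected, Alexandrov, or such that its open sets are closed. This answers Lubarsky's questions about these three schemes. The proof shows that the truth values definable from ground model parameters are precisely the open sets invariant under local homeomorphisms. As an application, Collection, Replacement, and Fullness together do not imply Strong Collection.
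\end{abstract}

\begin{keyword}
constructivism \sep set theory \sep topological models \sep Strong Collection\\
AMS classification 03F50, 03E70, 03C90
\end{keyword}
\end{frontmatter}

\section{Introduction}

The open sets of a topological space can serve as truth values for set theory, and Grayson \cite{G} showed that the resulting model always satisfies IZF. Other models are therefore needed to separate the weak forms of Power Set connected with Aczel's CZF \cite{A}. Lubarsky \cite{L1} used Kripke models with eventually constant sets to show that Subset Collection does not imply Power Set and that Exponentiation does not imply Subset Collection; see \cite{JH} for a recent development of these models. Lubarsky and Rathjen \cite{LR} combined that idea with the topological model over $\mathbb{R}$, to show that Exponentiation does not make the Dedekind reals a set. In \cite{L2} Lubarsky extended their construction to an arbitrary space $T$. In this \emph{semantics with settling}, a term may at any point $r$ be frozen to the ground model set it denotes at $r$, while the quantifiers go on ranging over all terms, frozen or not.

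The main theorem of \cite{L2} (Theorem 2.10; we use the numbering of the arXiv version) says that every $T$ forces Infinity, Pairing, Union, Extensionality, Set Induction, Bounded Separation, Collection, and Eventual Power Set. The last of these asserts that every $X$ has a set $C$ of subsets such that no subset of $X$ differs from all members of $C$. It is also proved there that Exponentiation is forced iff $T$ is locally connected, that local homogeneity suffices for Full Separation, and that local connectedness suffices for Replacement (Theorems 3.1, 3.4, 3.7). Exact conditions for Separation and Replacement were left open, and for Separation it was thought unlikely that any natural topological condition would do. Lubarsky also asked for results on Strong Collection which do not reduce to results on the other two schemes.

We improve the main theorem in two ways. The first concerns arbitrary spaces. Call a formula \emph{$\forall$-bounded} if all its universal quantifiers are bounded. Unbounded existential quantifiers may occur anywhere in it, including under negations and in antecedents. Every space forces Separation and Strong Collection for $\forall$-bounded formulas, together with a scheme of which Eventual Power Set is one instance (Theorem \ref{general}). This is sharp, in that Separation, Replacement, and Strong Collection can all fail for $\Pi_1$ formulas.

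The second improvement is a complete account of the remaining axioms. For $r,s\in T$, write $r\sim s$ if some homeomorphism between open subsets of $T$ sends $r$ to $s$. The equivalence classes will be called \emph{types}, and $\TS$ is the space of types with the quotient topology. A space is \emph{Alexandrov} if all intersections of open sets are open. It is a \emph{C-space} (see \cite{E}) if, whenever $r\in J$ with $J$ open, there are a point $t\in J$ and a neighborhood of $r$ which is included in every neighborhood of $t$.

\begin{theorem}\label{main}
Let $T$ be a non-empty topological space.
\begin{enumerate}
\item $T$ forces Full Separation iff every open subset of $\TS$ is closed.
\item $T$ forces Replacement iff $\TS$ is locally connected.
\item $T$ forces Strong Collection iff $\TS$ is Alexandrov.
\item $T$ forces Fullness iff $T$ is a C-space.
\item $T$ forces Subset Collection iff $T$ forces CZF, iff $T$ is a C-space and $\TS$ is Alexandrov.
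\item $T$ does not force Power Set.
\end{enumerate}
\end{theorem}

We use the usual formulations of the axioms, with parameters. In particular, Strong Collection passes from $\forall x\in X\,\exists y\,\phi$ to a set $Y$ with
\[
\forall x\in X\,\exists y\in Y\,\phi\ \wedge\ \forall y\in Y\,\exists x\in X\,\phi,
\]
and Replacement is the special case with $\exists!y$ in the hypothesis. Fullness says that for all $X,Y$ there is a set $C$ of total relations from $X$ to $Y$ such that every total relation from $X$ to $Y$ includes a member of $C$.

The obstacle to the first three parts is that they require the language of set theory to see the topology. We show that it sees as much as symmetry allows: one formula, with ground model parameters, defines every open set which is a union of types (Theorem \ref{definability}). This is a counterpart to the classical connection, going back to Vop\v{e}nka, between ground-definable Boolean values and the elements fixed by all automorphisms; see \cite{Gr}. Here, though, one cannot simply assert that a generic exists, since any witness to such an assertion would settle to a ground model witness. Instead we use a universal statement which the generic refutes, in the manner of Jankov's characteristic formulas \cite{J}. We also disjoin a fixed statement to the conclusions of our implications so as to ignore what happens after settling. That device comes from Friedman's translation \cite{F}, as applied to Kripke models in \cite{FS} and \cite{L1}.

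Friedman and \v{S}\v{c}edrov \cite{FS} showed that Replacement does not imply Collection intuitionistically. Theorem \ref{main} shows that, without Full Separation, the two together do not imply Strong Collection, even in the presence of Fullness (Corollary \ref{independence}). We know of no earlier proof of this. Two other questions in \cite{L2}, on the proof-theoretic strength of the theory found there and on expanding the models to models of IZF, are not treated here.

\section{The General Case}

We begin by recalling the semantics and deriving some rules for computing with it. Then we prove the strengthened main theorem, and show where it stops.

The metatheory is ZFC. Throughout, $T$ is a non-empty space with topology $\Op$, and neighborhoods are open. Passing to a homeomorphic copy, we assume that each point of $T$ is a non-empty set and is not a member of $\Op$.

\begin{definition}[\cite{L2}]
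A term $\sigma$ is a set of open pairs $\pr{\sigma_i,J_i}$ and point pairs $\pr{\sigma_k,r_k}$, where $\sigma_i,\sigma_k$ are terms, $J_i\in\Op$, and $r_k\in T$. The ground term for a set $a$ is $\hat a=\{\pr{\hat b,T}\mid b\in a\}$. For $r\in T$ put
\[
\sigma[r]=\{\sigma_i[r]\mid\pr{\sigma_i,J_i}\in\sigma,\ r\in J_i\}\cup\{\sigma_k[r]\mid\pr{\sigma_k,r}\in\sigma\},
\]
and let $\sigma^r$ be the ground term for $\sigma[r]$. The formula $\phi^r$ results from $\phi$ by replacing each parameter $\sigma$ with $\sigma^r$. A formula is ground if all its parameters are ground terms.
\end{definition}

Thus $\hat a[r]=a$, and $\phi^r=\phi$ for ground $\phi$.

\begin{definition}[\cite{L2}]
An open set $J$ forces
\begin{itemize}
\item $\sigma=\tau$ if $J\cap J_i\Vdash\sigma_i\in\tau$ for each open pair $\pr{\sigma_i,J_i}$ of $\sigma$, the same holds with $\sigma,\tau$ exchanged, and $\sigma[r]=\tau[r]$ for each $r\in J$;
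\item $\sigma\in\tau$ if each $r\in J$ has, for some open pair $\pr{\tau_i,J_i}$ of $\tau$, a neighborhood included in $J_i$ which forces $\sigma=\tau_i$;
\item $\bot$ if it is empty, and $\phi\wedge\psi$ if it forces both conjuncts;
\item $\phi\vee\psi$, respectively $\exists x\,\phi(x)$, if it is a union of open sets each forcing a disjunct, respectively some $\phi(\sigma)$;
\item $\phi\to\psi$ if (i) its open subsets which force $\phi$ force $\psi$, and (ii) each $r\in J$ has a neighborhood $J_r\subseteq J$ whose open subsets which force $\phi^r$ force $\psi^r$;
\item $\forall x\,\phi(x)$ if (i) it forces $\phi(\sigma)$ for every term $\sigma$, and (ii) each $r\in J$ has a neighborhood $J_r\subseteq J$ forcing $\phi^r(\sigma)$ for every term $\sigma$.
\end{itemize}
\end{definition}

We take three facts from \cite[Lemmas 2.6, 2.7, 2.9]{L2}. First, forcing is sound for intuitionistic logic with equality. Second, there is an open set $\tv\phi$ such that $J\Vdash\phi$ iff $J\subseteq\tv\phi$. We write $r\Vdash\phi$ for $r\in\tv\phi$; this relation commutes with $\wedge$, $\vee$, and $\exists$. Third,
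\[
r\Vdash\phi\quad\text{implies}\quad r\Vdash\phi^r,
\]
which we call \emph{persistence}. By persistence, a ground existential statement forced at $r$ has a ground witness at $r$.

\begin{lemma}\label{point}
Let $\theta$ be $\forall\bar x\,(\phi(\bar x)\to\psi(\bar x))$, with $\bar x$ possibly empty. Then $J\Vdash\theta$ iff for every $r\in J$
\begin{enumerate}
\item[(a)] for all terms $\bar\sigma$, if $r\Vdash\phi(\bar\sigma)$ then $r\Vdash\psi(\bar\sigma)$, and
\item[(b)] $r\Vdash\theta^r$.
\end{enumerate}
If $\theta$ is ground, (b) can be omitted.
\end{lemma}

\begin{proof}
Necessity follows from soundness and persistence. For sufficiency, we show that $J$ forces all the implications $\phi(\bar\sigma)\to\psi(\bar\sigma)$, and then restore the quantifiers one at a time, innermost first. At each step clause (i) is given by (a) or by the previous step. Clause (ii) at $r$ concerns only instances of $\theta^r$, so $J_r=J\cap\tv{\theta^r}$ will do. If $\theta$ is ground, these are instances of $\theta$, for which clause (i) has just been checked, so $J_r=J$ will do.
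\end{proof}

In particular, an axiom $\forall\bar x\,(\phi\to\psi)$ is forced by $T$ as soon as $\tv{\phi(\bar\sigma)}\subseteq\tv{\psi(\bar\sigma)}$ for all $\bar\sigma$. We verify axioms this way without further comment.

\begin{lemma}\label{bounded}
$J\Vdash\forall x\in\sigma\,\phi(x)$ iff
\begin{enumerate}
\item[(a)] $J\cap J_i\Vdash\phi(\sigma_i)$ for every open pair $\pr{\sigma_i,J_i}$ of $\sigma$, and
\item[(b)] each $r\in J$ has a neighborhood forcing $\phi^r(\hat a)$ for all $a\in\sigma[r]$.
\end{enumerate}
If $\sigma$ and $\phi$ are ground, (b) can be omitted.
\end{lemma}

\begin{proof}
By the definition of forcing $\in$ and substitution of equals, (a) is equivalent to Lemma \ref{point}(a) at all points of $J$. That proves the ground case. The ground case, applied to $\forall x\in\sigma^r\,\phi^r(x)$, shows that (b) is equivalent to Lemma \ref{point}(b) at all points of $J$.
\end{proof}

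\begin{lemma}\label{absolute}
Let $\psi$ be $\forall$-bounded, with all parameters displayed.
\begin{enumerate}
\item $\tv{\psi(\hat a_1,\dots,\hat a_n)}$ is $T$ if $V\models\psi(a_1,\dots,a_n)$, and $\emptyset$ otherwise.
\item $\tv{\neg\neg\psi(\bar\sigma)}=\Int\{r\mid V\models\psi(\bar\sigma[r])\}$.
\item $J\Vdash\forall x\in\hat A\,\psi(x,\bar\sigma)$ iff $J\Vdash\psi(\hat a,\bar\sigma)$ for all $a\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By induction on $\psi$. If $r\Vdash\hat a=\hat b$ then $a=\hat a[r]=\hat b[r]=b$, and both atomic cases follow. Conjunction and disjunction are immediate. Implication and bounded $\forall$ are the ground cases of Lemmas \ref{point} and \ref{bounded}. For $\exists$, bounded or not, use the existence of ground witnesses.

2. By Lemma \ref{point} and part 1, $J\Vdash\neg\psi(\bar\sigma)$ iff for every $r\in J$ we have $r\not\Vdash\psi(\bar\sigma)$ and $V\models\neg\psi(\bar\sigma[r])$. By persistence the second condition implies the first. Now apply this with $\neg\psi$ in place of $\psi$.

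3. Condition (b) of Lemma \ref{bounded} follows from (a), by persistence and part 1.
\end{proof}

The next lemma is the argument of \cite[Lemma 3.3]{L2}, stated for two spaces.

\begin{lemma}\label{transport}
Let $h$ be a homeomorphism from an open subset $J$ of $T$ onto an open subset $J'$ of a space $T'$. If $\phi$ is ground and $r\in J$, then $r\Vdash\phi$ in $T$ iff $h(r)\Vdash\phi$ in $T'$, where each space uses its own ground terms.
\end{lemma}

\begin{proof}
Define recursively
\[
h_*\sigma=\{\pr{h_*\sigma_i,h(J\cap J_i)}\mid\pr{\sigma_i,J_i}\in\sigma\}\cup\{\pr{h_*\sigma_k,h(s)}\mid\pr{\sigma_k,s}\in\sigma,\ s\in J\}.
\]
Inductions on terms give $(h_*\sigma)[h(r)]=\sigma[r]$ for $r\in J$, and then $J'\Vdash h_*\hat a=\hat a$ and $J'\Vdash h_*(h^{-1})_*\tau=\tau$. It follows that $J'\Vdash h_*(\sigma^r)=(h_*\sigma)^{h(r)}$.

We claim that for open $K\subseteq J$ we have $K\Vdash\psi(\bar\sigma)$ iff $h(K)\Vdash\psi(h_*\bar\sigma)$. For atomic $\psi$ this is an induction on terms, since $h_*$ carries each clause of the definition to the corresponding clause in $T'$. Continue by induction on $\psi$. The quantifier steps use that every term of $T'$ is forced by $J'$ to equal some $h_*\sigma$. The clauses (ii) use that $J'\Vdash h_*(\sigma^r)=(h_*\sigma)^{h(r)}$. Finally take $\bar\sigma$ to be ground.
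\end{proof}

Two more lemmas isolate what is needed to build separating and collecting sets. The criterion in the first is noted in \cite[Section 3.2]{L2}.

\begin{lemma}\label{sep}
$T$ forces the Separation axiom for $\phi(x,z)$ iff for every point $r$ and all sets $A,b$ there is a neighborhood $K$ of $r$ such that each $\tv{\phi(\hat a,\hat b)}$, $a\in A$, either includes $K$ or is disjoint from $K$. The same holds with several parameters $z$.
\end{lemma}

\begin{proof}
Suppose the axiom is forced. Taking a ground witness at $r$, we get a set $B$ and a neighborhood $K$ of $r$ forcing $\forall x\,(x\in\hat B\leftrightarrow x\in\hat A\wedge\phi(x,\hat b))$. For $a\in A$, the set $K\cap\tv{\phi(\hat a,\hat b)}=K\cap\tv{\hat a\in\hat B}$ is $K$ or $\emptyset$.

Conversely, fix a term for $z$, which we suppress, and a term $\sigma$. Let
\begin{align*}
\tau={}&\{\pr{\sigma_i,J_i\cap\tv{\phi(\sigma_i)}}\mid\pr{\sigma_i,J_i}\in\sigma\}\\
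&\cup\{\pr{\hat a,r}\mid r\in T,\ a\in\sigma[r],\ r\Vdash\phi^r(\hat a)\}.
\end{align*}
By persistence, $\tau[r]=\{a\in\sigma[r]\mid r\Vdash\phi^r(\hat a)\}$. So the hypothesis gives each $r$ a neighborhood $K_r$ with
\begin{equation}\label{sepeq}
K_r\Vdash\hat a\in\tau^r\leftrightarrow\phi^r(\hat a)\qquad\text{for all }a\in\sigma[r].
\end{equation}
Lemma \ref{bounded} now yields $T\Vdash\forall x\in\tau\,(x\in\sigma\wedge\phi(x))$. It also yields $T\Vdash\forall x\in\sigma\,(\phi(x)\to x\in\tau)$, provided $J_i\Vdash\phi(\sigma_i)\to\sigma_i\in\tau$ for each open pair of $\sigma$. That holds by Lemma \ref{point}: (a) is built into $\tau$, and (b) is (\ref{sepeq}) with $a=\sigma_i[r]$.
\end{proof}

\begin{lemma}\label{coll}
Let $J\Vdash\forall x\in\sigma\,\exists y\,\phi(x,y)$. Suppose each $r\in J$ has a neighborhood $K_r$ such that, for all $a\in\sigma[r]$ and all $b$, if $r\Vdash\phi^r(\hat a,\hat b)$ then $K_r\Vdash\phi^r(\hat a,\hat b)$. Then for some term $\rho$,
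\[
J\Vdash\forall x\in\sigma\,\exists y\in\rho\,\phi\ \wedge\ \forall y\in\rho\,\exists x\in\sigma\,\phi.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{bounded} and Collection in $V$, there are a set $D$ of terms and a set $B$ with these properties. If $\pr{\sigma_i,J_i}\in\sigma$ and $r\in J\cap J_i$, then $r\Vdash\phi(\sigma_i,\tau)$ for some $\tau\in D$. If $r\in J$ and $a\in\sigma[r]$, then $r\Vdash\phi^r(\hat a,\hat b)$ for some $b\in B$. Let
\begin{align*}
\rho={}&\{\pr{\tau,J_i\cap\tv{\phi(\sigma_i,\tau)}}\mid\tau\in D,\ \pr{\sigma_i,J_i}\in\sigma\}\\
&\cup\{\pr{\hat b,r}\mid b\in B,\ r\in J,\ r\Vdash\phi^r(\hat a,\hat b)\text{ for some }a\in\sigma[r]\}.
\end{align*}
The open pairs of $\rho$ give Lemma \ref{bounded}(a) for both conjuncts. For (b), fix $r\in J$. Every $a\in\sigma[r]$ has some $b\in\rho[r]$ with $r\Vdash\phi^r(\hat a,\hat b)$, and every $b\in\rho[r]$ has some such $a\in\sigma[r]$; when $b$ comes from an open pair, this is persistence. The neighborhood $K_r$ forces all these sentences $\phi^r(\hat a,\hat b)$ at once.
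\end{proof}

\begin{theorem}\label{general}
In addition to Infinity, Pairing, Union, Extensionality, Set Induction, and Collection, every $T$ forces:
\begin{description}
\item[Separation] for $\forall$-bounded formulas;
\item[Strong Collection] for $\forall$-bounded formulas;
\item[Eventual Witnesses:] $\forall\bar x\,\exists y\,\neg\neg\psi(\bar x,y)$, for each $\forall$-bounded $\psi$ such that $V\models\forall\bar x\,\exists y\,\psi(\bar x,y)$.
\end{description}
\end{theorem}

Eventual Power Set follows from the last scheme: let $\psi(X,C)$ be $\neg\exists Y\,(Y\subseteq X\wedge Y\notin C)$, and then cut $C$ down by Bounded Separation. Note also that every formula is classically equivalent to a $\forall$-bounded one. By Lemma \ref{absolute}, every sentence true in $V$ is forced once its unbounded universal quantifiers are rewritten as $\neg\exists\neg$.

\begin{proof}
The first six axioms are part of \cite[Theorem 2.10]{L2}.
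\begin{itemize}
\item Separation: By Lemma \ref{absolute}(1), Lemma \ref{sep} applies with $K=T$.
\item Strong Collection: Likewise, Lemma \ref{coll} applies with $K_r=T$.
\item Eventual Witnesses: Given $\bar\sigma$, choose for each $r$ a set $b_r$ with $V\models\psi(\bar\sigma[r],b_r)$. Let $\tau=\{\pr{\hat a,r}\mid r\in T,\ a\in b_r\}$. Then $\tau[r]=b_r$, so $T\Vdash\neg\neg\psi(\bar\sigma,\tau)$ by Lemma \ref{absolute}(2).
\end{itemize}
\end{proof}

This theorem calls for a correction to \cite{L2}. Example 3 and Proposition 3.6 there claim a failure of Replacement for a Boolean combination of $\Sigma_1$ formulas, which we have just ruled out. The argument assumes that certain non-empty open sets force $\hat\aleph_n$ to be countable, with $n\geq1$. In the settling semantics none does, since a witnessing bijection would settle to a bijection in $V$. Replacement can nevertheless fail, as Example 1 below shows.

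For Separation, the formulas that work in all spaces can be described exactly.

\begin{proposition}\label{exact}
Every space forces Separation for $\phi(x,z)$ iff, for all sets $a,b$, the sentence $\phi(\hat a,\hat b)$ is forced either at all points of all spaces or at no point of any space.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma \ref{sep}. Suppose instead that $\phi(\hat a,\hat b)$ is forced at some point of $Y$ and not at some point of $Y'$. Let $T$ be the disjoint union of $\omega$ copies of $Y\sqcup Y'$, with an added point $\infty$ whose neighborhoods include all but finitely many copies. By Lemma \ref{transport}, every neighborhood of $\infty$ meets both $\tv{\phi(\hat a,\hat b)}$ and its complement. Apply Lemma \ref{sep}.
\end{proof}

Our failures of Replacement will come from the following.

\begin{lemma}\label{split}
Let $\psi(x,i)$ be ground, $W$ open, and $A$ a set. Suppose that for each $a\in A$ the sets $W_{a,i}=W\cap\tv{\psi(\hat a,\hat\imath)}$, $i=0,1$, are disjoint and cover $W$. Let $\phi(x,y)$ be
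\[
(y=\pr{x,0}\vee y=\pr{x,1})\wedge\forall i\in2\,(y=\pr{x,i}\to\psi(x,i)).
\]
If $T$ forces Replacement for $\phi$, then every $r\in W$ has a neighborhood which, for each $a\in A$, is included in $W_{a,0}$ or in $W_{a,1}$.
\end{lemma}

\begin{proof}
For $a\in A$, the set $W$ forces that exactly one of $\psi(\hat a,\hat0)$ and $\psi(\hat a,\hat1)$ holds. So $W\Vdash\forall x\in\hat A\,\exists!y\,\phi$ by Lemma \ref{bounded}. Taking a ground witness to Replacement at $r$, we get a set $B$ and a neighborhood $K\subseteq W$ of $r$ forcing $\forall y\,(y\in\hat B\leftrightarrow\exists x\in\hat A\,\phi)$. Then $K\cap W_{a,i}$ is $K$ if $\pr{a,i}\in B$, and $\emptyset$ otherwise.
\end{proof}

Example 1: For $n\geq1$ let $X_n$ be a copy of $\omega_n$ whose non-empty open sets are the complements of bounded sets. Let $T$ be the disjoint union of the $X_n$, with an added point $\infty$ having the basic neighborhoods $\{\infty\}\cup\bigcup_{n\geq N}X_n$. Each $X_n$ is clopen. A point $r\in X_n$ has the decreasing neighborhood base $N_\alpha=\{r\}\cup[\alpha,\omega_n)$, $\alpha<\omega_n$, and $\infty$ has a decreasing base of length $\omega$. Let $\delta(z)$ be the $\Pi_1$ formula
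\[
\forall p\,\forall q\,\bigl[\forall\alpha\in z\,\bigl((0\in p\vee\alpha\in q)\wedge(\alpha\in q\to\alpha\subseteq q)\bigr)\to(0\in p\vee z\subseteq q)\bigr].
\]
We claim that $\tv{\delta(\hat\omega_n)}=T\setminus X_n$.

Let $r\notin X_n$, so that $r$ has a decreasing base of some regular length $\mu\neq\omega_n$. Suppose a neighborhood $J$ of $r$ forces the antecedent for terms $p,q$, and $r\not\Vdash0\in p$. Then the sets $J\cap\tv{\hat\alpha\in q}$, $\alpha<\omega_n$, form a decreasing sequence of neighborhoods of $r$. Choose a basic neighborhood inside each. If $\mu>\omega_n$ the chosen indices are bounded in $\mu$, and if $\mu<\omega_n$ one index is chosen for unboundedly many $\alpha$. Either way, one neighborhood of $r$ lies inside them all, and it forces $\hat\omega_n\subseteq q$ by Lemma \ref{absolute}(3). By Lemma \ref{point}, $T\setminus X_n\Vdash\delta(\hat\omega_n)$.

If $r\in X_n$, take $p=\{\pr{\hat0,X_n\setminus\{r\}}\}$ and $q=\{\pr{\hat\alpha,N_\alpha}\mid\alpha<\omega_n\}$. Since the $N_\alpha$ decrease, Lemmas \ref{point} and \ref{absolute} show that $X_n$ forces the antecedent. But $r$ forces neither disjunct of the conclusion, as $\bigcap_\alpha N_\alpha=\{r\}$ is not open. This proves the claim.

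Let $A=\{\omega_n\mid n\geq1\}$. Every neighborhood of $\infty$ is split by some $X_n$, so Separation for $\delta$ fails by Lemma \ref{sep}. Next let $\psi(x,i)$ be
\[
\forall z\in\hat A\,\bigl((z=x\leftrightarrow i=0)\to\delta(z)\bigr).
\]
Then $\tv{\psi(\hat\omega_n,\hat0)}=T\setminus X_n$ and $\tv{\psi(\hat\omega_n,\hat1)}=\Int(X_n\cup\{\infty\})=X_n$. By Lemma \ref{split} with $W=T$, Replacement fails for the associated $\phi$, and hence so does Strong Collection. Moving $\forall p\,\forall q$ to the front, which is intuitionistically valid here, makes $\phi$ a $\Pi_1$ formula. So Theorem \ref{general} does not extend to $\Pi_1$ formulas.

\section{Definable Truth Values}

Call a subset of $T$ \emph{invariant} if it is a union of types. The invariant open sets correspond to the open sets of $\TS$. By Lemma \ref{transport}, the truth value of a ground sentence is invariant. This section proves the converse.

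\begin{theorem}\label{definability}
There is a ground formula $\Theta(u)$ such that $\tv{\Theta(\hat U)}=U$ for every invariant open $U$. Hence the truth values of ground sentences are exactly the invariant open sets.
\end{theorem}

Any term $c$ determines a function $r\mapsto c[r]$ on $T$. The plan is to express that this function is a local homeomorphism into $T$. Write $c\ein x$ for $\neg\neg(c\in x)$, so that by Lemma \ref{absolute}(2)
\begin{equation}\label{eps}
\tv{c\ein\hat A}=\Int\{r\mid c[r]\in A\}.
\end{equation}
Write $S(c)$ for $c\in\hat T$, to be read as ``$c$ has settled to a point.'' If $c[r]\in T$ then $T\Vdash S(c)^r$.

The identity function comes from the term
\[
\gamma=\{\pr{\hat a,r}\mid r\in T,\ a\in r\},
\]
which has $\gamma[r]=r$. As $\gamma$ has no open pairs, and the points of $T$ are non-empty sets, no point forces $\gamma=\hat t$ for any $t\in T$. Thus
\begin{equation}\label{gamma}
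\tv{S(\gamma)}=\emptyset,\qquad T\Vdash S(\gamma)^r\ \text{ for all }r,\qquad\tv{\gamma\ein\hat A}=\Int A\ \text{ for }A\subseteq T.
\end{equation}

\begin{definition}
Let $P$ be the power set of $T$ and $F$ the set of functions from $T$ to $T$. The ground formula $\Gen(c)$ is the conjunction of
\begin{align*}
\text{(G1)}\quad&c\ein\hat T,\\
\text{(G2)}\quad&\forall d\,\Bigl(d\ein\hat T\to S(c)\vee\bigl[(S(c)\to S(d))\wedge\exists h\in\hat F\,\neg\neg(\pr{c,d}\in h)\bigr]\Bigr),\\
\text{(G3)}\quad&\forall U\in\hat\Op\,\forall A\in\hat P\,\Bigl(\bigl[c\ein U\to S(c)\vee c\ein A\bigr]\to{}\\
&\qquad\qquad S(c)\vee\exists W\in\hat\Op\,(c\ein W\wedge U\cap W\subseteq A)\Bigr).
\end{align*}
\end{definition}

\begin{lemma}\label{gen1}
$T\Vdash\Gen(\gamma)$.
\end{lemma}

\begin{proof}
(G1) is immediate from (\ref{gamma}). Each of (G2) and (G3) is equivalent to a formula $\forall\bar x\,(\phi\to S(\gamma)\vee\psi)$. After settling, such a formula is forced by $T$, because $S(\gamma)^r$ is. By Lemma \ref{point} it is then enough to show that each point forcing an instance of $\phi$ forces that instance of $\psi$.

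For (G2), let $d$ be a term and $J=\tv{d\ein\hat T}$. Then $d[s]\in T$ for $s\in J$. Choose $h\in F$ with $h(s)=d[s]$ on $J$. By Lemma \ref{absolute}(2), $J\Vdash\neg\neg(\pr{\gamma,d}\in\hat h)$. Also $J\Vdash S(\gamma)\to S(d)$ by Lemma \ref{point}, since no point forces $S(\gamma)$, while $T\Vdash S(d)^s$ for $s\in J$.

For (G3), by substitution of equals we need only consider ground terms $\hat U,\hat A$ with $U\in\Op$ and $A\subseteq T$. Let $W=\tv{\gamma\ein\hat U\to S(\gamma)\vee\gamma\ein\hat A}$. By (\ref{gamma}), $U\cap W\subseteq A$ and $W\Vdash\gamma\ein\hat W$. So $\hat W$ is a witness at every point of $W$.
\end{proof}

\begin{lemma}\label{gen2}
If $r\Vdash\Gen(c)$ and $r\not\Vdash S(c)$, then $s\mapsto c[s]$ maps some neighborhood of $r$ homeomorphically onto an open subset of $T$.
\end{lemma}

\begin{proof}
Apply (G2) at $r$ with $d=\gamma$. We obtain $h\in F$ and a neighborhood $J$ of $r$ forcing
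\[
\Gen(c),\qquad S(c)\to S(\gamma),\qquad\neg\neg(\pr{c,\gamma}\in\hat h).
\]
For $s\in J$ let $f(s)=c[s]$. By (G1), $f$ maps $J$ into $T$. By the third formula, $h(f(s))=s$, so $f$ is injective. By the second formula and (\ref{gamma}), no point of $J$ forces $S(c)$. Therefore (G3) has the following consequence, for $U\in\Op$, $A\subseteq T$, and $s\in J$:
\begin{quote}
$(*)$ If $s\Vdash c\ein\hat U\to S(c)\vee c\ein\hat A$, then $f(s)$ has a neighborhood $W$ with $U\cap W\subseteq A$.
\end{quote}

To see that $f$ is an open map into $T$, let $N\subseteq J$ be open, and take $U=T$ and $A=f(N)$. By (\ref{eps}), $N\Vdash c\ein\hat A$. So $(*)$ applies to every $s\in N$, and gives a neighborhood of $f(s)$ included in $f(N)$.

To see that $f$ is continuous, let $U$ be open, and take $N=\Int f^{-1}(U)=J\cap\tv{c\ein\hat U}$ and $A=f(N)$. We claim that all of $J$ forces $c\ein\hat U\to S(c)\vee c\ein\hat A$. Condition (a) of Lemma \ref{point} holds because $N\Vdash c\ein\hat A$. Condition (b) holds because $T\Vdash S(c)^s$ for $s\in J$. So $(*)$ applies to every $s\in J$. If $f(s)\in U$, it gives $f(s)\in f(N)$, whence $s\in N$ by injectivity. Thus $f^{-1}(U)=N$ is open.
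\end{proof}

\begin{proof} (of Theorem \ref{definability})
Let $\Theta(u)$ be
\[
\forall c\,\bigl(\Gen(c)\to S(c)\vee c\ein u\bigr),
\]
and let $U$ be an invariant open set. If $r\Vdash\Theta(\hat U)$, then taking $c=\gamma$ gives $r\in U$, by Lemma \ref{gen1} and (\ref{gamma}).

For the other inclusion we use the ground case of Lemma \ref{point}. Suppose $r\in U$, $r\Vdash\Gen(c)$, and $r\not\Vdash S(c)$. By Lemma \ref{gen2}, $c[s]\sim s$ for all $s$ in some neighborhood $J\subseteq U$ of $r$. By invariance $c[s]\in U$ for these $s$, so $r\Vdash c\ein\hat U$ by (\ref{eps}). Hence $U\Vdash\Theta(\hat U)$.
\end{proof}

\section{Separation, Replacement, Strong Collection, and Fullness}

We now prove Theorem \ref{main}, one axiom at a time, and then list the combinations of axioms that occur.

\subsection{Separation}

\begin{theorem}\label{thmsep}
$T\Vdash$ Full Separation iff every invariant open set is closed. Equivalently, the closure of every type is open in $T$.
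\end{theorem}

\begin{proof}
Suppose every invariant open set is closed. Then the invariant open sets are closed under complements as well as arbitrary unions, and hence under arbitrary intersections. The smallest one containing a given point $r$ is included in or disjoint from each of the others. Since all values $\tv{\phi(\hat a,\hat b)}$ are invariant, Lemma \ref{sep} applies to every $\phi$.

Conversely, let $U$ be an invariant open set, and apply Lemma \ref{sep} to $\Theta(x)$ with $A=\{U\}$. Every point has a neighborhood included in or disjoint from $U$, so $U$ is closed.

For the last statement, the closure of a type is invariant, and every invariant closed set is a union of such closures.
\end{proof}

Example 2: Local homogeneity, the condition that each point have a neighborhood consisting of points of a single type, is not necessary. Let $T=\omega+1$, with non-empty open sets $[n,\omega]$ for $n<\omega$. These are all homeomorphic, so only $\emptyset$ and $T$ are invariant, and $T$ forces Full Separation. Yet every non-empty open set contains two types, because $\omega$ is the only point lying in all of its non-empty open subsets.

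\subsection{Replacement and Strong Collection}

Lubarsky suggested in \cite{L2} that Replacement should amount to connectedness with respect to definable partitions. Theorem \ref{definability} identifies those partitions.

\begin{theorem}\label{thmrep}
$T\Vdash$ Replacement iff $\TS$ is locally connected.
\end{theorem}

\begin{proof}
Suppose $\TS$ is locally connected, and let $J=\tv{\forall x\in\sigma\,\exists!y\,\phi}$. For $r\in J$, the set $W=\tv{\forall x\in\sigma^r\,\exists!y\,\phi^r}$ is an invariant neighborhood of $r$. Choose an invariant neighborhood $K_r\subseteq W$ of $r$ with connected image in $\TS$. Fix $a\in\sigma[r]$. As $b$ varies, the invariant open sets $W\cap\tv{\phi^r(\hat a,\hat b)}$ cover $W$, by the existence of ground witnesses. They are pairwise disjoint, by uniqueness. So the one containing $r$ includes $K_r$, and Lemma \ref{coll} applies.

Conversely, suppose Replacement is forced, and let $W$ be an invariant open set. Let $A$ be the set of pairs $\pr{U_0,U_1}$ of disjoint invariant open sets with union $W$. Let $\psi(x,i)$ say that there is a $u$ which is the $i$th coordinate of $x$ and satisfies $\Theta(u)$. For $a=\pr{U_0,U_1}\in A$ we have $\tv{\psi(\hat a,\hat\imath)}=U_i$.

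For $r\in W$, let $Q_r$ be the intersection of all sets $U_i$ which contain $r$ and occur in a pair from $A$. The sets $Q_r$ are invariant and partition $W$. By Lemma \ref{split}, $Q_r$ includes a neighborhood of $r$. Hence every $Q_r$ is open, and so also closed in $W$. If $Q_r$ were split into two non-empty invariant open sets, the one containing $r$ would occur in a pair from $A$, contrary to the definition of $Q_r$. So the image of $W$ in $\TS$ is a union of connected open sets.
\end{proof}

For Strong Collection, ground parameters are not enough. We use $\gamma$ to make a relation whose values are dictated before settling, although a harmless alternative appears afterwards.

\begin{theorem}\label{thmsc}
$T\Vdash$ Strong Collection iff $\TS$ is Alexandrov.
\end{theorem}

\begin{proof}
If $\TS$ is Alexandrov, apply Lemma \ref{coll} with $K_r$ the smallest invariant neighborhood of $r$.

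Conversely, suppose Strong Collection is forced. Let
\[
\sigma=\{\pr{\hat U,U}\mid U\text{ is an invariant open set}\},
\]
and let $\phi(x,y)$ be
\[
(y=x\wedge\Theta(x))\vee(y=0\wedge S(\gamma)).
\]
Then $T\Vdash\forall x\in\sigma\,\exists y\,\phi$, by Lemma \ref{bounded}. Indeed, (a) holds because $U\Vdash\phi(\hat U,\hat U)$, and (b) holds because $T\Vdash\phi^r(\hat a,\hat0)$ for all $r$ and $a$.

Fix $r$, and let $\rho$ be a witness to Strong Collection at $r$. By persistence,
\[
K=\tv{\forall y\in\rho^r\,\exists x\in\sigma^r\,\phi^r(x,y)}
\]
is a neighborhood of $r$. Let $U$ be any invariant neighborhood of $r$. Then $r\Vdash\hat U\in\sigma$, so $r\Vdash\exists y\in\rho\,\phi(\hat U,y)$. Since $r\not\Vdash S(\gamma)$, it follows that $r\Vdash\hat U\in\rho$, and so $U\in\rho[r]$. Therefore $K\Vdash\exists x\,\phi^r(x,\hat U)$. As $U$ is non-empty, the second disjunct of $\phi^r$ is excluded. So $K\Vdash\Theta(\hat U)$, that is, $K\subseteq U$.

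Thus $K$ is included in every invariant neighborhood of $r$. Since $r$ was arbitrary, all intersections of invariant open sets are open.
\end{proof}

\subsection{Fullness, Subset Collection, and Power Set}

Write $\Tot(R,X,Y)$ for the bounded formula saying that $R\subseteq X\times Y$ and every member of $X$ is related by $R$ to a member of $Y$.

\begin{theorem}\label{thmfull}
$T\Vdash$ Fullness iff $T$ is a C-space.
\end{theorem}

\begin{proof}
Suppose Fullness is forced, and let $r\in J\in\Op$. Let $A$ be the set of all $\mathcal U\subseteq\Op$ with union $J$, and put
\[
\rho=\{\pr{\hat z,U}\mid z=\pr{\mathcal U,U},\ U\in\mathcal U\in A\}.
\]
By Lemmas \ref{bounded} and \ref{absolute}, $J\Vdash\Tot(\rho,\hat A,\hat\Op)$. Fullness for $\hat A,\hat\Op$ has a ground witness at $r$. Hence there are a total relation $Z$ from $A$ to $\Op$ in $V$ and a neighborhood $L$ of $r$ with $L\Vdash\hat Z\subseteq\rho$. For $\pr{\mathcal U,U}\in Z$ this implies $L\subseteq U\in\mathcal U$. So each member of $A$ has an element including $L$. Consequently the open subsets of $J$ which do not include $L$ fail to cover $J$. If $t\in J$ lies in none of them, then every neighborhood of $t$ includes $L$.

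Conversely, let $T$ be a C-space, and fix terms $\alpha,\beta$. The axioms of Theorem \ref{general} prove that products exist, so $T$ is covered by open sets $J$ forcing $\pi=\alpha\times\beta$ for some term $\pi$. Fix such $J$ and $\pi$. For any term $\rho$, the proof of Lemma \ref{sep} constructs a term for $\pi\cap\rho$. Its open pairs have the same first coordinates as those of $\pi$, and its point pairs have the form $\pr{\hat a,r}$ with $a\in\pi[r]$. So these terms form a set $D$. Let
\begin{align*}
\kappa={}&\{\pr{\zeta,\tv{\Tot(\zeta,\alpha,\beta)}}\mid\zeta\in D\}\\
&\cup\{\pr{\hat Z,r}\mid r\in T,\ V\models\Tot(Z,\alpha[r],\beta[r])\}.
\end{align*}
By persistence, $\kappa[r]$ is exactly the set of total relations from $\alpha[r]$ to $\beta[r]$. By Lemma \ref{bounded}, $T\Vdash\forall Z\in\kappa\,\Tot(Z,\alpha,\beta)$. It remains to show that $J$ forces
\[
\theta:\qquad\forall R\,\bigl(\Tot(R,\alpha,\beta)\to\exists Z\in\kappa\;Z\subseteq R\bigr).
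\]

We use Lemma \ref{point}. For (a), if $r\in J$ forces $\Tot(\rho,\alpha,\beta)$, then $r\Vdash\rho=\zeta$ for some $\zeta\in D$, so $r\Vdash\rho\in\kappa$. For (b), we show that $T$ forces the ground sentence $\theta^r$. Let $s\in K=\tv{\Tot(\rho,\alpha^r,\beta^r)}$. Choose $t\in K$ and a neighborhood $L$ of $s$ included in every neighborhood of $t$. Put
\[
Z=\{z\in\alpha[r]\times\beta[r]\mid t\Vdash\hat z\in\rho\}.
\]
Since $t\in K$, this relation is total, so $Z\in\kappa[r]$. By the choice of $L$, we have $L\Vdash\hat z\in\rho$ for all $z\in Z$. By Lemma \ref{absolute}(3), $L\Vdash\hat Z\subseteq\rho$. So $s\Vdash\exists Z\in\kappa^r\,Z\subseteq\rho$, as required.
\end{proof}

A $T_1$ C-space is discrete. So the failure of Fullness over $\mathbb R$, found in \cite{LR}, extends to every non-discrete $T_1$ space.

\begin{corollary}
$T$ forces Subset Collection iff $T$ forces CZF, iff $T$ is a C-space and $\TS$ is Alexandrov.
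\end{corollary}

\begin{proof}
Collection and Subset Collection imply Strong Collection: apply Subset Collection to the domain and a bounding set. So a space forcing Subset Collection forces CZF. Over the other axioms of CZF, Subset Collection is equivalent to Fullness \cite[Proposition 2.2]{A}. Hence $T$ forces CZF iff it forces Strong Collection and Fullness. Now use Theorems \ref{thmsc} and \ref{thmfull}.
\end{proof}

\begin{proposition}
No point forces Power Set.
\end{proposition}

\begin{proof}
This is the argument given for $\mathbb R$ in \cite{LR}. If $r$ forced Power Set, there would be a ground witness at $r$ for the power set of $\hat1$. The term $p=\{\pr{\hat0,s}\mid s\in T\}$ is forced to be a subset of $\hat1$, so $r\Vdash p=\hat b$ for some $b$. Then $b=p[r]=1$, so $r\Vdash\hat0\in p$. But $p$ has no open pairs.
\end{proof}

This completes the proof of Theorem \ref{main}.

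\subsection{The Possible Combinations}

Example 3: Let $C_n$, $n\geq1$, be disjoint sets with $|C_n|=n$. Let $T=\{\infty\}\cup\bigcup_nC_n$, with non-empty open sets $U_n=\{\infty\}\cup\bigcup_{m\geq n}C_m$. Any $t\in C_n$ has $U_n$ as its smallest neighborhood, so $T$ is a C-space. The open sets form a chain, so $\TS$ is locally connected. Exactly $n$ points of $U_n$ lie in no proper open subset of $U_n$. So distinct open sets are not homeomorphic, and every open set is invariant. Their intersection $\bigcap_nU_n=\{\infty\}$ is not open. Thus $T$ forces Fullness and Replacement, but not Strong Collection.

\begin{corollary}\label{independence}
If ZFC is consistent, then Infinity, Pairing, Union, Extensionality, Set Induction, $\forall$-bounded Separation, Collection, Replacement, Fullness, and Eventual Power Set together prove neither Strong Collection nor Subset Collection.
\end{corollary}

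In particular, Collection and Replacement cannot take the place of Strong Collection in Aczel's proof that Fullness implies Subset Collection.

Example 4: Replacement and Strong Collection also differ over compact metric spaces. In the plane, attach $n$ short segments to $[0,1]$ at the point $2^{-n}$, for each $n\geq1$, with no other intersections and with lengths tending to $0$. This space is locally connected, so it forces Replacement. The point $2^{-n}$ is alone in its type, being the only point where exactly $n+2$ arcs meet. The complements of these points are invariant neighborhoods of $0$ whose intersection is not open, so Strong Collection fails.

Finally, assign to $T$ the pair $(m,k)$, where $m$ is the number of axioms forced from the list Exponentiation, Fullness, and $k$ is the number forced from the list Replacement, Strong Collection, Full Separation. In each list the later axioms imply the earlier ones, over the axioms of Theorem \ref{general}. So $(m,k)$ determines which axioms of CZF and IZF are forced.

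\begin{theorem}
Of the twelve pairs $(m,k)$, exactly ten occur. The exceptions are $(1,0)$ and $(2,0)$.
\end{theorem}

\begin{proof}
By \cite[Theorem 3.1]{L2}, Exponentiation is forced iff $T$ is locally connected. In that case the quotient $\TS$ is locally connected too, so $m\geq1$ implies $k\geq1$.

A one-point space, $\mathbb R$, and Cantor space each have a single type, and give $(2,3)$, $(1,3)$, and $(0,3)$. Sierpi\'nski space is a C-space equal to its own space of types, and gives $(2,2)$. Example 3 gives $(2,1)$, and Example 1 gives $(0,0)$.

The quotient map from any space to its space of types is open, since the union of the types meeting an open set is open. So the space of types of $T_1\sqcup T_2$ is covered by open copies of $T_1/{\sim}$ and $T_2/{\sim}$. Each of our conditions, on a space or on its space of types, holds iff it holds on every member of a given open cover. Hence the pair for $T_1\sqcup T_2$ is the coordinatewise minimum of the pairs for $T_1$ and $T_2$. Joining $\mathbb R$ or Cantor space with Sierpi\'nski space or Example 3 gives $(1,2)$, $(0,2)$, $(1,1)$, and $(0,1)$.
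\end{proof}

The formula $\Theta$ is the same in every space, apart from its parameters. So in these models each of Full Separation, Replacement, and Strong Collection is equivalent to a single one of its instances. As $\Theta$ has an unbounded universal quantifier inside an antecedent, our argument does not identify the spaces which force the $\Pi_1$ fragments of the three schemes. We leave that question open.

\end{document}
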